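# Instantons for the destabilization of forced Hamiltonian systems, with an application to Mercury

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woillez and Bouchet observed that early destabilizations in a deterministic model of Mercury's orbit follow an instanton. They explained this with a fitted Brownian motion, but a diffusion limit gives no control of exponentially rare events. We derive the instanton from Hamilton's equations, for partially hyperbolic, exponentially mixing systems under a quasiperiodic forcing of size $\epsilon$, with any number of slow variables. For times $\epsilon^{-1-\delta}\le T\ll\epsilon^{-2}$ we obtain the destabilization probability, prefactor included, with vanishing relative error. We prove that the conditioned paths concentrate on a geodesic and fluctuate along it as a Brownian bridge. We also locate the times at which the diffusive formula fails. The results hold for Mercury's model Hamiltonian if an arbitrarily weak energy-conserving stirring is added. Without stirring, their application to Mercury remains conditional.

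---

A system driven by weak noise usually realizes a rare event along one path, the instanton, which minimizes the Freidlin–Wentzell action [1]. In a deterministic system only the initial condition is random. An action must then be built from the dynamics, and it must describe exponentially small sets of initial conditions.

The inner Solar System is a natural example, since Mercury's orbit is destabilized within five billion years with a probability of about 1% [2]. Woillez and Bouchet [3] studied this event in the secular model of Batygin, Morbidelli and Holman [4]. They modeled the unforced energy as a Brownian motion with no drift and a fitted constant diffusivity. This gave a law for the first destabilization time and a straight instanton, both in agreement with their simulations. Later work applied that model to the precession frequency $g_1$ [5], replaced it by a fitted fractional Brownian motion [6], and found three quasi-integrals in the realistic secular dynamics [7]. In [3,5,6] the stochastic process is postulated.

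Rigorous results for hyperbolic fast motion concern two time scales. If the slow variables have speed $\epsilon$, large and moderate deviations are known at times of order $\epsilon^{-1}$, by the work of Kifer [8], Bakhtin [9], and De Simoi and Liverani [10]. When the averaged speed vanishes, Dolgopyat [11] and Dolgopyat and Liverani [12] proved convergence in law to a diffusion at times of order $\epsilon^{-2}$. The instantons of [3] lie between these scales, where to our knowledge no sharp result was available.

Do deterministic trajectories follow an instanton at these intermediate times, and with what probability? We answer for Hamiltonians

$$H=\widetilde H(x)+\epsilon V(x,t),\qquad V=\mathrm{Re}\sum_k V_k(x)e^{i\omega_kt},\tag{1}$$

with smooth coefficients and finitely many arbitrary frequencies. All limits are taken as $\epsilon\to0$ with

$$T\ge\epsilon^{-1-\delta},\qquad \epsilon^2T\to0,\tag{2}$$

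for any fixed $\delta>0$. Destabilization is impossible before a time of order $\epsilon^{-1}$. Up to an arbitrarily small power, (2) therefore covers all early destabilizations.

***Slow variables for the forced dynamics:*** Let $\phi^t$ be the flow of $\widetilde H$ on the phase space $\mathcal M$. Let $h=(h^1,\dots,h^d)$ be first integrals in involution, forming a proper submersion with connected levels onto an open subset of $\mathbb R^d$. We write the Liouville measure as $\mu_h\,\Omega(h)dh$, where $\mu_h$ is a probability on the level $h$ and $\Omega$ is the density of states. We make two assumptions on the unforced flow, uniformly for $h$ in compact sets.

- **(H1)** There is a continuous invariant splitting $T\mathcal M=E^u\oplus E^{cs}$. The flow expands $E^u\neq0$ exponentially, and $\|D\phi^t|_{E^{cs}}\|\le C_\eta e^{\eta t}$ for all $\eta>0$ and $t\ge0$.
- **(H2)** For $t\geq 0$, $|\mu_h(F\cdot G\circ\phi^t)-\mu_h(F)\mu_h(G)|\le Ce^{-ct}\|F\|_{C^1}\|G\|_{C^1}$.

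Both hold for geodesic flows on compact negatively curved manifolds, because contact Anosov flows mix Hölder observables exponentially [13]. They also hold for products of $d$ such flows.

Let $Y_t$ be the Hamiltonian vector field of $V(\cdot,t)$. Then $\dot h=\epsilon f_t(x)$, with $f_t=Y_th$ and $\mu_h(f_t)=0$. The initial point has a fixed smooth probability density with respect to $\mu_{h_0}$. This density may be supported in a small ball.

***An action for the slow variables:*** Let $\kappa_h$ denote the joint cumulant under $\mu_h$. For $p\in\mathbb R^d$ and $j\ge2$, set

$$K_j(h,p,t)=\int_{0<u_1<\dots<u_{j-1}}\kappa_h\big(p\cdot f_t,\ p\cdot f_{t-u_1}\circ\phi^{-u_1},\dots,\ p\cdot f_{t-u_{j-1}}\circ\phi^{-u_{j-1}}\big)\,du.\tag{3}$$

These integrals converge and are trigonometric polynomials in $t$ (Appendix A). We write $K_j(h,p)$ for their time means. We fix an integer $m>1/\delta$ and put $K=K_2+\dots+K_m$. The quadratic term $K_2=p\cdot D(h)p$ defines the Green–Kubo matrix $D$. We assume that $D$ is positive definite, and we measure lengths in the metric $D^{-1}$.

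Let $\mathcal D\ni h_0$ be a smooth domain, relatively compact in the range of $h$. The threshold $\Gamma$ is a union of components of its boundary. The destabilization time $\tau$ is the first exit time from $\mathcal D$, with $\tau=\infty$ if the exit is not through $\Gamma$. Our last assumption is automatic for a single threshold when $d=1$.

- **(H3)** There is a unique shortest curve $\gamma$ in $\overline{\mathcal D}$ from $h_0$ to $\Gamma$. It meets the boundary only at its end, and $h_0$ is not a focal point of $\Gamma$ along it.

We parametrize $\gamma$ on $[0,1]$ at constant speed. The signed distance $y(h)$ to $\Gamma$ is smooth near $\gamma$, and we write $y_0=y(h_0)$. Near $\gamma$, define $S(h,\lambda)=\sum_{j=1}^{m-1}\lambda^jy_j(h)$, with $y_1=y$, and an amplitude $a(h)>0$ by

$$K(h,-\nabla S)=\lambda^2+O(\lambda^{m+1}),\qquad \operatorname{div}(\Omega a^2D\nabla y)=0,\qquad S|_\Gamma=0,\quad a|_\Gamma=1.\tag{4}$$

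At order $\lambda^{j+1}$, the first equation gives $D\nabla y\cdot\nabla y_j$ in terms of $y_1,\dots,y_{j-1}$. Each $y_j$, and also $a$, is thus obtained by integration along the geodesics normal to $\Gamma$. Finally we define $\lambda$ and the action $A$ by

$$\partial_\lambda S(h_0,\lambda)=2\epsilon\lambda T,\qquad A=\frac{S(h_0,\lambda)}{\epsilon}-\lambda^2T,\tag{5}$$

choosing the root $\lambda\sim y_0/(2\epsilon T)$. Under (2) we have $\epsilon\ll\lambda=O(\epsilon^\delta)$ and $A\sim\lambda^2T\to\infty$.

***Distribution of the first destabilization times:*** Our first result is that, under (H1)–(H3) and (2),

$$\boxed{\ \mathbb P(\tau\le T)=a(h_0)\,\frac{e^{-A}}{\sqrt{\pi A}}\,\big(1+o(1)\big).\ }\tag{6}$$

Appendices A–C give the proof. No parameter is fitted: every quantity in (6) is computed from the unforced flow.

Keeping only $K_2$ replaces $A$ by $A_0=y_0^2/(4\epsilon^2T)$. We call the result the diffusive formula. It is the small-time approximation, in the manner of [14], for the diffusion with generator $\epsilon^2\Omega^{-1}\operatorname{div}(\Omega D\nabla)$, whose form is familiar from [12,15].

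Expanding (4) and (5), with $m$ large, gives

$$A-A_0=\frac{y_0^2}{8\epsilon^3T^2}\int_\gamma K_3(h,\nabla y)\,dy+O(\epsilon^{-4}T^{-3}),\tag{7}$$

where $dy$ is arc length. For a single nonzero forcing frequency, the odd $K_j$ have zero time mean, and

$$A-A_0=-\frac{y_0^3}{16\epsilon^4T^3}\int_\gamma K_4(h,\nabla y)\,dy+O(\epsilon^{-6}T^{-5}).\tag{8}$$

The diffusive formula therefore gives the correct leading order of $\log\mathbb P$ throughout (2). It gives $\mathbb P$ itself for $T\gg\epsilon^{-3/2}$, and for $T\gg\epsilon^{-4/3}$ if there is one frequency. Below these times it is wrong by an unbounded factor, unless the corresponding integral vanishes.

***Instanton paths:*** Our second result holds under the same assumptions. Conditioned on $\tau\le T$,

$$\sup_{t\le\tau}|h(t)-\gamma(t/T)|\to0\quad\text{in probability}.\tag{9}$$

The instanton is the shortest geodesic to the threshold, traveled at constant speed.

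We also obtain the fluctuations along it. Let $\ell(h)=\partial_\lambda S(h,\lambda)=y+2\lambda y_2+\cdots$. Under the same conditioning,

$$\frac{\ell(h(sT))-(1-s)\,\ell(h_0)}{\epsilon\sqrt{2T}},\qquad0<s<1,\tag{10}$$

converges in finite-dimensional distributions to a standard Brownian bridge. The straight line and Gaussian spread found in [3] are thus asymptotically exact in the coordinate $\ell$, even when the diffusive formula fails.

***Consequences for Mercury's dynamics:*** The model of [3,4] has the form (1), with $d=1$, $h=\widetilde H$, and the single harmonic $V=E_T\sqrt I\cos(\varphi+\omega t+\beta)$, where $\omega=g_2-g_5$. Put $z_e=\sqrt Ie^{i\varphi}$. Two integrations by parts in (3) give

$$D(h)=\frac{E_T^2\omega^2}{4}\int_{-\infty}^{\infty}\kappa_h(z_e\circ\phi^u,\bar z_e)\,e^{i\omega u}\,du.\tag{11}$$

For a threshold $h_*<h_0$ and $\epsilon^{-4/3}\ll T\ll\epsilon^{-2}$, Eq. (6) becomes

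$$\mathbb P(\tau\le T)\sim\left(\frac{\Omega(h_*)}{\Omega(h_0)}\right)^{1/2}\left(\frac{D(h_*)}{D(h_0)}\right)^{1/4}\frac{e^{-A_0}}{\sqrt{\pi A_0}},\qquad A_0=\frac{1}{4\epsilon^2T}\left(\int_{h_*}^{h_0}\frac{dh}{\sqrt D}\right)^2.\tag{12}$$

The instanton obeys $\dot h=-y_0\sqrt{D(h)}/T$. The short-time law of [3] is the special case in which $D$ and $\Omega$ are both constant.

The prefactor in (12) reflects the drift $\epsilon^2(\Omega D)'/\Omega$. This drift comes from the response of the trajectory to the forcing. It is therefore absent from the numerical test of [3], which integrates $\dot h$ along unforced trajectories. The estimate of $\Omega$ in Appendix D puts the first factor of (12) near $1.35$.

We do not prove (H1) and (H2) for Mercury's model, and we do not expect uniform hyperbolicity there. They can be replaced by a stirring of the fast variables, of any fixed positive strength, that conserves $h$ exactly. Appendix D proves (6)–(10) and (12) for the stirred model on any interval of regular bounded levels. The cumulants are then those of the stirred unforced motion.

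We have shown that uniformly chaotic Hamiltonian systems have instantons between the averaging and diffusive time scales, and we have computed their probability. The proof uses no stochastic model for the slow variables. It allows a drift, a variable diffusivity, non-Gaussian increments and several quasi-integrals, as suggested by [7]. It does not settle the case of the actual Solar System, where the forcing has a fixed size and the subdiffusion reported in [6] may signal long memory. What remains to be established there is the local estimate (B3) below, since Appendix C uses no other property of the chaotic motion.

## Appendix A. Estimates for the fast motion

We multiply $V$ by a cutoff function of $h$ equal to one near $\overline{\mathcal D}$. This leaves the motion before exit unchanged and confines all trajectories to a compact set. The letters $C,c$ denote positive constants independent of $\epsilon$. The order of smoothness $r\ge2$ is arbitrary and fixed.

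### 1. Transport of unstable discs

A *disc* $W$ is a ball of fixed small radius in a submanifold of dimension $\dim E^u$. Its tangent planes make an angle bounded below with $E^{cs}$, and its local graphs have bounded derivatives. We allow these bounds to be relaxed finitely many times.

A *standard measure* $\nu$ is an integral of measures $\rho\,\mathrm{vol}_W$, with $\rho$ supported in the concentric half-disc. Its norm $\|\nu\|$ is the infimum of the corresponding integrals of $\|\rho\|_{C^r}$. Since $h$ is conserved, $E^u$ is tangent to its levels. A partition of unity then shows that $\mu_h$ is standard.

Let $g_t$ be the evolution under (1), with $\epsilon$ small or zero. The image of a half-disc is covered, with bounded multiplicity, by discs $W_i\subset g_tW$ carrying a partition of unity bounded in $C^r$. On each $W_i$ the following bounds hold for derivatives of orders $1$ to $r$:

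- those of $g_s\circ g_t^{-1}$ are $O(e^{-c(t-s)})$, for $0\le s\le t$;
- those of the log-Jacobian of $g_t^{-1}$ are $O(1)$.

Consequently

$$\|g_{t*}(\rho\,\mathrm{vol}_W)\|\le C\sum_i\mathrm{vol}(g_t^{-1}W_i)\,\|\rho\circ g_t^{-1}\|_{C^r(W_i)}.\tag{A1}$$

In particular, a standard measure keeps a bounded norm under the evolution. This remains true if it is weighted by a bounded number of smooth observables at intermediate times.

These are the usual distortion estimates [11,16]. We recall the proof because we apply it to a second flow below. Choose a time step whose map $g$ sends the cone of admissible planes strictly into itself and expands each such plane $P$ by at least 2. Require also that $Dg$ act on $T\mathcal M/P$ with norm at most half the minimal expansion on $P$. Hypothesis (H1) allows this, and the conditions persist for small $\epsilon$.

Write a disc and its image as graphs of functions $u$ and $\tilde u$ over their tangent planes at corresponding points. For $j\ge2$, at these points,

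$$D^j\tilde u=(Dg|_{T\mathcal M/P})\,D^ju\,\big((Dg|_P)^{-1}\big)^{\otimes j}+\text{terms in lower derivatives of }u.$$

The linear part has norm at most $1/2$. By induction on $j$, all derivatives stay bounded under iteration. Along the discs, the inverse steps contract by $1/2$ and have bounded derivatives. The chain rule gives the exponential decay, and summing over steps bounds the log-Jacobian. A maximal separated net gives the cover.

### 2. Displacement of a disc

Let $F=\prod_jG_j\circ\phi^{t_j}$ have at most $m$ factors, with $0\le t_j\le u$. In a chart containing $W$, put $R(v)=\int_W\rho(x)F(x+v)\,dx$. Here $v$ lies in a small ball of $\mathbb R^N$, with $N=\dim\mathcal M$. We claim that

$$\|R\|_{C^r}\le B(u)\,\|\rho\|_{C^r}\prod_j\|G_j\|_{C^r},\qquad\log B(u)=o(u).\tag{A2}$$

Fix $\eta>0$ and consider the extended flow $(x,v)\mapsto(\phi^tx,e^{\eta t}v)$. It expands $E^u\oplus\mathbb R^N$, and this bundle dominates $E^{cs}$. The argument for (A1) therefore applies to it. The family $\{(x+v,v):x\in W\}$ is covered by boundedly many of its discs.

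Take a cutoff $\theta(v)$ and transport the measure $\theta(v)\rho(x)F(x+v)\,dx\,dv$ for a time $u$. The result has norm at most $C_\eta\|\rho\|_{C^r}\prod\|G_j\|_{C^r}$. On its discs, the projection onto $v$ is a submersion with uniform bounds. Its $v$-marginal thus has a density obeying the same bound in $C^r$. That density is $e^{-N\eta u}(\theta R)(e^{-\eta u}v)$. Hence $B(u)\le C_\eta e^{(N+r)\eta u}$ for every $\eta$, which proves (A2).

Let $Y$ be a smooth vector field. For $\nu$, $Y$ and the $G_j$ of bounded norm, (A2) gives

$$\Big|\int YF\,d\nu\Big|\le CB(u),\qquad\|h\mapsto\mu_h(F)\|_{C^r}\le CB(u).\tag{A3}$$

For the first bound, absorb the components of $Y$ into $\rho$. For the second, use charts having $h$ among their coordinates, so that a change of level is a translation.

If $\mu_h(G)=0$ for all $h$, we have the stronger bound

$$\Big|\int G\circ\phi^u\,d\nu\Big|+\Big|\int Y(G\circ\phi^u)\,d\nu\Big|\le Ce^{-cu}\|\nu\|\,\|G\|_{C^r}.\tag{A4}$$

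To see this, take $F=G\circ\phi^u$ and mollify $R$ at a scale $\varrho$. The mollified value and gradient at $0$ are integrals of $G\circ\phi^u$ against densities on $\mathcal M$ of $C^1$ norm $O(\varrho^{-N-2})$. By (H2) they are $O(\varrho^{-N-2}e^{-cu})$. By (A2) they differ from $R(0)$ and $\nabla R(0)$ by $O(\varrho B(u))$. The choice $\varrho=e^{-cu/(N+3)}$ gives (A4), with a smaller $c$.

### 3. Convergence of the cumulants

We use a clustering argument as in [17]. Fix a large integer $q$. Given at most $m-1$ time lags and a scale $u_0$, one of the $m$ intervals

$$(u,qu),\qquad u=q^iu_0,\quad0\le i<m,\tag{A5}$$

contains no lag.

In (3), take $u_0$ equal to $q^{-m}$ times the largest lag. Any product of the factors with lag at most $u$ is a function of the state at lag $u$, with $C^r$ norm at most $Ce^{\Lambda u}$ for some fixed $\Lambda$. The earlier factors weight $\mu_h$ and give a standard measure at lag $qu$. By (A4), all moments factorize across the gap, with error $O(e^{\Lambda u-c(q-1)u})=O(e^{-u})$.

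A cumulant vanishes when its moments factorize in this way. The integrand of (3) thus decays exponentially in the largest lag. Its $h$-derivatives of every order grow subexponentially by (A3), so by interpolation they too decay exponentially. Hence $K_j(h,p,t)$ is smooth in $h$. By multilinearity it is a trigonometric polynomial in $t$.

Let $X_k$ be the Hamiltonian vector field of $h^k$, so that $f^k_t=-X_kV$. These fields preserve $\mu_h$ and commute with each other and with $\phi^t$. Integration by parts shows that $\mu_h(f_t)=0$ and that

$$D^{kl}(h,t)=\int_0^\infty\mu_h\big(f^k_t\circ\phi^u\cdot f^l_{t-u}\big)\,du$$

is symmetric in $k,l$. Its time mean is $D(h)$.

Since $Y_t$ preserves volume, testing against functions of $h$ gives $\Omega\,\mu_h(Y_tF)=\sum_l\partial_l\big(\Omega\,\mu_h(f^l_tF)\big)$. Therefore

$$\int_0^\infty\mu_h\big(Y_{t-u}(f^k_t\circ\phi^u)\big)\,du=\Omega^{-1}\sum_l\partial_l\big(\Omega D^{kl}(h,t)\big).\tag{A6}$$

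## Appendix B. An effective equation for the slow variables

### 1. Conditioning on the past

We may assume that the initial density $\rho_0$ is positive. Indeed, $\rho_0=2\cdot\frac{\rho_0+1}{2}-1$, and the unnormalized asymptotics proved below are linear in the initial law.

At integer times we record $\hat h_n=h(n)+\epsilon^4\vartheta_n$. The components of the $\vartheta_n$ are independent, with density proportional to $1/\cosh$. This observation noise is a device of the proof and does not act on the motion. We write $\mathbb E_n$ for the expectation given $\hat h_0,\dots,\hat h_n$. All stopping times refer to these records.

The event that $|\hat h_n-h(n)|>\epsilon^2$ for some $n\le\epsilon^{-2}$ has probability $O(e^{-c/\epsilon^2})$. By Markov's inequality, its conditional probabilities obey a bound of the same form, outside an event of similar probability. All weights used below lie between $e^{-C/\epsilon}$ and $e^{C/\epsilon}$ in modulus. We therefore discard these events.

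Choose an integer $L_0$ with $\log(1/\epsilon)\ll L_0\le\log^2(1/\epsilon)$, and put $L=q^mL_0$. Since $\log B(u)=o(u)$, we can let $L_0$ grow slowly enough that $B(L)=\epsilon^{-o(1)}$.

Given the records up to time $n$, the initial point has density proportional to $\Theta\rho_0$, where $\Theta$ is the product of the likelihoods. On the discs $W_i$ at any time $s\ge n+L_0$, the derivatives of $\log\Theta$ are $O(\epsilon^{-4r}e^{-cL_0})=o(1)$. By (A1), the conditional law of $x(s)$ is standard, with norm at most

$$C\,\mu_{h_0}(\Theta)/\mu_{h_0}(\Theta\rho_0)\le C.$$

This bound is uniform in the records, so it holds along exponentially unlikely histories.

### 2. Conditional moments

From now on $t\in[n+L,n+L+1]$. Let $u=q^iL_0$ with $0\le i<m$. Let $\Psi$ be a product of smooth observables at times in $[n,t-qu]$, and let $t_j\in[t-u,t]$. With at most $m$ factors in all, we claim that

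$$\mathbb E_n\Big[\Psi\prod_jG_j(x(t_j))\Big]=\mathbb E_n[\Psi]\ \mu_{\hat h_n}\Big(\prod_jG_j\circ\phi^{t_j}\Big)+O(\epsilon^{1-o(1)}).\tag{B1}$$

Switch off the forcing at a time $s$ between $s_0=t-(q-1)u$ and $t$. The derivative of the left side with respect to $s$ is $\epsilon\int Y_sF\,d\nu$. Here $F$ is the product of the factors later than $s$, and $\nu$ is the conditional law of $x(s)$ weighted by the other factors. By (A3), moving $s$ from $t$ to $s_0$ costs $O(\epsilon LB(L))$.

For $s=s_0$, Eq. (A4) replaces $\prod G_j$ by its mean on the level $h(s_0)$. The error is $O(e^{\Lambda u-c(q-2)u})=O(e^{-L_0})$. Finally $h(s_0)=\hat h_n+O(\epsilon L)$, and the second bound in (A3) completes the proof of (B1).

It follows that the conditional cumulants of $f$ along the forced motion, with lags at most $t-n$, equal the stationary cumulants in (3) up to $O(\epsilon^{1-o(1)})$. To see this, apply (A5) with $u_0=L_0$. If all lags lie below the gap, then (B1) matches all the moments. Otherwise (B1) factorizes them, and both cumulants are $O(\epsilon^{1-o(1)})$.

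The mean of $f$ is needed more accurately. Switching off the forcing as above gives the identity

$$\mathbb E_nf_t(x(t))=\mathbb E_n\big[f_t\circ\phi^{L_0}(x(t-L_0))\big]+\epsilon\int_0^{L_0}\mathbb E_n\big[Y_{t-u}(f_t\circ\phi^u)(x(t-u))\big]\,du.$$

By (A4), the first term is $o(\epsilon)$ and the integrand is $O(e^{-cu})$. For bounded $u$, Eq. (B1) replaces the integrand by its $\mu_{\hat h_n}$-mean, with a uniform error $o(1)$. Using (A6),

$$\mathbb E_nf^k_t=\epsilon\,\Omega^{-1}\sum_l\partial_l(\Omega D^{kl})(\hat h_n,t)+o(\epsilon).\tag{B2}$$

### 3. Exponential observables

Let $z=O(\lambda^2)$ and $\Phi(h)$ be complex, with $\|\Phi\|_{C^4}=O(\lambda)$. Define

$$\mathcal K(h,t)=\sum_{j=2}^mK_j(h,\nabla\Phi,t)+\epsilon\,\Omega^{-1}\operatorname{div}\big(\Omega D(h,t)\nabla\Phi\big).$$

Let $\overline{\mathcal K}$ be its time mean, and let $\chi$ be the zero-mean time antiderivative of $\mathcal K-\overline{\mathcal K}$. Only finitely many frequencies occur. Thus $\chi$, $\partial_t\chi$ and their $h$-gradients are $O(\lambda^2)$.

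For $w(t)=\exp\big(-zt+\Phi(h(t))/\epsilon-\chi(h(t),t)\big)$ we claim that, uniformly,

$$\mathbb E_n\dot w(t)=\big(\overline{\mathcal K}(\hat h_n)-z\big)\,\mathbb E_nw(t)+o(\epsilon\lambda)\,\mathbb E_n|w(t)|.\tag{B3}$$

Put $\Delta=\int_n^tf_s(x(s))\,ds=O(L)$ and $p=\nabla\Phi(\hat h_n)$. Then $h(t)=\hat h_n+\epsilon\Delta+O(\epsilon^2)$. Up to a factor determined by the records, $w=e^{p\cdot\Delta}(1+O(\epsilon\lambda L^2))$. Moreover

$$\dot w/w=-z-\partial_t\chi(\hat h_n,t)+p\cdot f_t+\epsilon f_t\cdot\nabla^2\Phi(\hat h_n)\Delta+o(\epsilon\lambda).$$

Since $\dot w/w=O(\lambda)$, the correction to $w$ contributes $o(\epsilon\lambda)$.

The ratio $\mathbb E_n[f_te^{p\cdot\Delta}]/\mathbb E_n[e^{p\cdot\Delta}]$ is analytic and bounded for $|p|\le c/L$. Its Taylor coefficients are given by the joint cumulants of $f_t$ and $\Delta$. Hence

$$\frac{\mathbb E_n[p\cdot f_t\,e^{p\cdot\Delta}]}{\mathbb E_n[e^{p\cdot\Delta}]}=p\cdot\mathbb E_nf_t+\sum_{j=2}^mK_j(\hat h_n,p,t)+O\big(\lambda^2\epsilon^{1-o(1)}+\lambda(\lambda L)^m\big).$$

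The error is $o(\epsilon\lambda)$, because $\lambda=O(\epsilon^\delta)$ and $m\delta>1$. Likewise, the weighted mean of $f^k_t\Delta^l$ is $D^{kl}(\hat h_n,t)+o(1)$. With (B2), the terms containing $f_t$ add up to $\mathcal K(\hat h_n,t)+o(\epsilon\lambda)$. Subtracting $\partial_t\chi$ proves (B3).

## Appendix C. First exit times and conditioned paths

Set $w_n=w(n+L)$, so that $w_n=\exp(-zn+\Phi(\hat h_n)/\epsilon)(1+O(\lambda L))$. Note that $\epsilon\lambda$ is of order $1/T$. Wherever $\overline{\mathcal K}-z=o(\epsilon\lambda)$, Eq. (B3) gives

$$|\mathbb E_n[w_{n+1}-w_n]|\le o(1/T)\,\mathbb E_n|w_n|.\tag{C1}$$

For positive $w$, Gronwall's lemma then shows that conditional expectations change by a factor $1+o(1)$ between stopping times of size $O(T)$. If only $\overline{\mathcal K}\le z$ holds, they increase by at most such a factor. We refer to both statements as optional stopping.

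### 1. Paths that leave the geodesic

Let $\mathcal N$ be an arbitrarily small open neighborhood of $\gamma$. By (H3) and compactness, there is $\eta>0$ such that

$$\operatorname{dist}(h_0,h)+\operatorname{dist}(h,\Gamma)\ge y_0+6\eta\qquad\text{on }\overline{\mathcal D}\setminus\mathcal N.$$

Mollifying and slightly rescaling these two distances gives smooth functions $d_0,d_1$ within $\eta$ of them, with $\nabla d_i\cdot D\nabla d_i<1$ on $\overline{\mathcal D}$. For $z=\lambda^2$, both $\Phi=\lambda d_0$ and $\Phi=-\lambda d_1$ satisfy $\overline{\mathcal K}\le z$ near $\overline{\mathcal D}$.

Let $\sigma_1$ be the first $n$ with $\hat h_n\notin\mathcal N$. Let $\mathcal E$ be the event that $\sigma_1\le 3T+1$ and that the records stay within $C\epsilon$ of $\overline{\mathcal D}$ until then. Optional stopping with $\Phi=\lambda d_0$ gives

$$\mathbb E\big[e^{-\lambda^2\sigma_1+\lambda d_0(\hat h_{\sigma_1})/\epsilon};\mathcal E\big]\le2e^{\eta\lambda/\epsilon}.\tag{C2}$$

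Now use $\Phi=-\lambda d_1$ from $\sigma_1$ until the records come within $C\epsilon$ of $\Gamma$, stopping earlier if they leave this neighborhood of $\overline{\mathcal D}$ or if the time exceeds $T$. At $\sigma_1$ we have $d_0+d_1\ge y_0+4\eta-o(1)$. With (C2), this gives

$$\mathbb P(\sigma_1\le\tau\le T)\le e^{\lambda^2T-(y_0+\eta)\lambda/\epsilon}=O(e^{-(1+c)A}).\tag{C3}$$

### 2. Exponential tilting

We follow the classical strategy of tilting and then proving a local limit theorem [18]. Take $b=\pm C_0\epsilon$ with $C_0$ large. Let $\sigma$ be the first $n$ at which $y(\hat h_n)\le b$, or $\hat h_n\notin\mathcal N$, or $n\ge3T$. Put $\mathcal A=\{y(\hat h_\sigma)\le b\}$.

For the minus sign, $\mathcal A\cap\{\sigma\le T\}$ is contained in $\{\tau\le T\}$. For the plus sign it contains $\{\tau\le T\}$, apart from the event in (C3). It is enough to prove the same asymptotics for both signs. The three conditional laws then agree up to $o(1)$ in total variation.

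Extend $S$ and $\log a$ smoothly away from $\gamma$. For $\zeta$ in a compact subset of $\{\mathrm{Re}\,\zeta>-1\}$, take

$$z=\lambda^2(1+\zeta),\qquad\Phi=-S\big(h,\lambda\sqrt{1+\zeta}\big)+\epsilon\log a.$$

On $\mathcal N$, the two equations in (4) give

$$\overline{\mathcal K}-z=-\frac{\epsilon\lambda\sqrt{1+\zeta}}{\Omega a^2}\operatorname{div}(\Omega a^2D\nabla y)+O(\lambda^{m+1}+\epsilon\lambda^2+\epsilon^2)=o(\epsilon\lambda).$$

So (C1) holds for $n<\sigma$. Define

$$M_n(\zeta)=\frac{e^{\zeta\lambda^2T+S(h_0,\lambda)/\epsilon}}{a(h_0)}\,w_n,\qquad U_n=\lambda^2(n-T)+\frac{\lambda\,\ell(\hat h_n)}{2\epsilon},\qquad v_n=\frac{y(\hat h_n)}{y_0}.$$

Then $M_0(0)=1+o(1)$, and $U_0=o(1)$ by (5). Each $y_j$ is $O(|y|)$, and $A=(1+O(\lambda))\lambda y_0/(2\epsilon)$. Taylor expansion therefore gives, for $n\le\sigma$ and $|\zeta|\le1/2$,

$$U_n=\lambda^2(n-T)+Av_n(1+O(\lambda)),\tag{C4}$$

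$$M_n(\zeta)=M_n(0)\exp\Big(-\zeta U_n+\tfrac14\zeta^2Av_n+O\big(|\zeta|^3A+|\zeta|^2\lambda A\big)+o(1)\Big).\tag{C5}$$

Optional stopping with $\zeta=\pm A^{-1/2}$ yields, for every stopping time $\sigma'\le\sigma$,

$$\mathbb E\big[M_{\sigma'}(0)\,e^{|U_{\sigma'}|/\sqrt A}\big]\le C.\tag{C6}$$

For bounded real $\xi$, we have $\mathrm{Re}\sqrt{1+i\xi}\ge1+c\xi^2$ and $\mathrm{Re}(1+i\xi)^{j/2}=1+O(\xi^2)$. Also $v_n\ge-C\epsilon$. Put $k(\xi)=\min(c'\xi^2,A^{-1/2})$ with $c'$ small. Using (C4),

$$|M_n(i\xi)|\le CM_n(0)\,e^{-c\xi^2A|v_n|}\le CM_n(0)\,e^{|U_n|/\sqrt A}\,e^{-k(\xi)\lambda^2|T-n|}.\tag{C7}$$

Together with (C6), this gives

$$\sum_n\mathbb E\big[|M_n(i\xi)|;n<\sigma\big]\le CT\min\Big(1,\frac1{k(\xi)A}\Big).\tag{C8}$$

The integral of the right side over any bounded interval of $\xi$ is $O(T/\sqrt A)$.

### 3. Local estimate for the exit time

The complement of $\mathcal A$ contributes $O(e^{-cA})$ to $\mathbb EM_\sigma(0)$. If $\sigma\ge3T$, this follows from $S(h_0,\lambda)/\epsilon\sim2\lambda^2T$. If the records leave $\mathcal N$, it follows from (C2), since there $y-y_0\ge5\eta-d_0-o(1)$.

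On $\mathcal A$, put $X=\lambda^2(\sigma-T)$. There $y(h(\sigma+L))=O(\epsilon L)$, so

$$M_\sigma(0)=\frac{e^{A-X}}{a(h_0)}(1+o(1)),\qquad M_\sigma(i\xi)=M_\sigma(0)\,e^{-i\xi X}\big(1+O(\lambda L)\big).\tag{C9}$$

The last error is analytic in $\xi$ near the real axis, so its derivatives are also $O(\lambda L)$.

Define the tilted measure $\mathbb Q[F]=\mathbb E[FM_\sigma(0);\mathcal A]$. Let $g(x)=\int\hat g(\xi)e^{-i\xi x}d\xi$ with $\hat g\in C_c^\infty$. Let $\Psi$, with $|\Psi|\le1$, be determined by the records up to a stopping time $\sigma'\le\sigma$. Sum (C1) from $\sigma'$ to $\sigma$, integrate in $\xi$, and use (C8) and (C9). Uniformly in $x$,

$$\mathbb Q[\Psi g(X-x)]=\int\hat g(\xi)e^{i\xi x}\,\mathbb E[\Psi M_{\sigma'}(i\xi)]\,d\xi+o(A^{-1/2})+O(\lambda L)\,\mathbb Q\Big[\frac1{1+(X-x)^2}\Big].\tag{C10}$$

The last term comes from integrating the error in (C9) by parts twice.

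Let $p_*=\sup_x\mathbb Q(x\le X\le x+1)$. Take $\Psi=1$, $\sigma'=0$ and $g\ge\mathbf 1_{[0,1]}$. By (C7), the integral in (C10) is $O(A^{-1/2})$. Hence $p_*\le CA^{-1/2}+C\lambda Lp_*$, and so $p_*=O(A^{-1/2})$. The last term of (C10) is therefore $o(A^{-1/2})$.

### 4. The Brownian bridge

Fix $0<s_1<\dots<s_l<1$ and real numbers $\alpha_j$. Put

$$n_j=\min(\lfloor s_jT\rfloor,\sigma),\qquad Z_j=U_{n_j}/\sqrt A,\qquad\Psi=e^{i\sum\alpha_jZ_j}.$$

The event $\sigma<\lfloor s_jT\rfloor$ has vanishing weight under $M_{n_j}(0)$. Off $\mathcal A$ this was shown above. On $\mathcal A$ it forces $|U_\sigma|\ge cA$, and (C6) applies. Equations (C4)–(C7) then give, for fixed real $\beta$,

$$M_{n_j}(i\beta/\sqrt A)=M_{n_j}(0)\,e^{-i\beta Z_j-\beta^2(1-s_j)/4}+o(1)\quad\text{in }L^1.$$

Let $Z(s)$ be a Brownian motion of variance $s/2$. The process $e^{-i\beta Z(s)-\beta^2(1-s)/4}$ is a martingale. For both processes, multiplication by the $j$th factor of $\Psi$ changes $\beta$ into $\beta-\alpha_j$, up to the same deterministic factor. Equation (C1) then moves the expectation back to $n_{j-1}$, with $n_0=0$, at a cost $o(1)$. Backward induction on $j$ gives

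$$\mathbb E\big[\Psi M_{n_l}(i\beta/\sqrt A)\big]\to\mathbb E\big[e^{i\sum\alpha_jZ(s_j)-i\beta Z(1)}\big].$$

Insert this in (C10), with $\sigma'=n_l$, $x=0$ and $\xi=\beta/\sqrt A$. By (C6) and (C7), the integrand is at most $C(e^{-c\beta^2}+e^{-c\sqrt A})$ on a range $|\beta|=O(\sqrt A)$. We may thus pass to the limit. Since $2\pi\hat g(0)=\int g$ and $Z(1)$ has density $\pi^{-1/2}$ at zero,

$$\sqrt{\pi A}\ \mathbb Q[\Psi g(X)]\to\mathbb E\big[e^{i\sum\alpha_jZ(s_j)}\,\big|\,Z(1)=0\big]\int g(x)\,dx.\tag{C11}$$

These test functions are dense in the Schwartz space. The bound on $p_*$ extends (C11) to continuous, exponentially decaying $g$. Bracketing the jump extends it to $g(x)=e^x\mathbf 1_{x\le0}$. By (C9),

$$\mathbb E[\Psi;\mathcal A,\sigma\le T]=a(h_0)\frac{e^{-A}}{\sqrt{\pi A}}\Big(\mathbb E\big[e^{i\sum\alpha_jZ(s_j)}\,\big|\,Z(1)=0\big]+o(1)\Big).$$

Taking all $\alpha_j=0$ proves (6). By (5) and $A\sim\lambda^2T$, the quantity (10) at $s_j$ is asymptotic to $\sqrt2Z_j$. This proves its convergence to a standard bridge.

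To prove (9), fix $\eta'>0$ and stop at the first $n\le\sigma$ with $|U_n|\ge\eta'A$. By (C6) and optional stopping, the event that such an $n$ exists has $\mathbb Q$-measure $O(e^{-\eta'\sqrt A})=o(A^{-1/2})$. Its conditional probability thus tends to zero.

Choose $b<0$, so that $\tau\le\sigma$. With conditional probability tending to one, the records stay in $\mathcal N$ before $\sigma$, and (C4) gives $y(h(t))=(1-t/T)y_0+O(\eta')$ up to time $\tau$. Since $\mathcal N$ and $\eta'$ are arbitrarily small, (9) follows.

## Appendix D. Mercury's Hamiltonian

### 1. Bounded levels and density of states

The unforced Hamiltonian of [3,4] is

$$\widetilde H=H_{int}+E_2\sqrt I\cos\varphi+S_2\sqrt J\cos\psi,\qquad H_{int}=b_1I+E_3I^2+b_2J+S_3J^2+F_{ES}IJ.$$

It is a polynomial in Cartesian canonical coordinates on $\mathbb R^4$. The coefficients, in arcsec/yr, are those of [3]:

| $b_1$ | $E_3$ | $b_2$ | $S_3$ | $F_{ES}$ | $E_2$ | $S_2$ |
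|---|---|---|---|---|---|---|
| −1.68964 | −0.905766 | −1.54396 | −8.55372 | 45.2859 | 0.0730504 | 0.0421457 |

Reference [4] traced the instability to a critical value of $\widetilde H$, which can be located as follows. We have $\widetilde H\le G=H_{int}+E_2\sqrt I+S_2\sqrt J$. The function $G$ has a critical point at $(I_c,J_c)\approx(0.0450,0.0353)$, with value $h_{cr}\approx-0.0477$. On the segment $I+J=I_c+J_c$ it is concave, so its maximum there is $h_{cr}$. Mercury cannot cross this segment while $h>h_{cr}$, and its level component is then compact. The threshold measured in [3] is $-0.048$.

To estimate $\Omega$ we neglect $E_2$ and $S_2$. Let $I_m>0$ solve $b_1I_m+E_3I_m^2=h$. Then

$$\Omega(h)\approx4\pi^2\int_0^{I_m}\frac{dI}{|\partial_JH_{int}|}=\frac{4\pi^2}{k_0}\log\frac{k_0I_s+\sqrt{b_2^2+4S_3h}}{k_0(I_s-I_m)+|b_2+F_{ES}I_m|}.$$

Here $k_0=(F_{ES}^2-4E_3S_3)^{1/2}\approx44.94$, and $I_s\approx0.04893$ is the abscissa of the saddle of $H_{int}$. The values of $\bar\tau$ and $D$ quoted in [3] correspond to $h_0\approx-0.032$. The logarithm equals $0.68$ there and $1.24$ at $h=-0.048$. The ratio is about $1.8$, with square root $1.35$. This is only an estimate, and no proof relies on it.

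### 2. The stirred model

Let $Z_{kl}=\partial_k\widetilde H\,\partial_l-\partial_l\widetilde H\,\partial_k$. These vector fields preserve volume and span the tangent spaces of the regular levels. Let $X_0$ be the Hamiltonian field of $\widetilde H$. For any fixed $\varkappa>0$, the stirred model has generator

$$\mathcal L+\epsilon Y_t,\qquad\mathcal L=X_0+\varkappa\sum_{k<l}Z_{kl}^2.$$

The equation $\dot h=\epsilon f_t$ is unchanged, and $\mu_h$ is invariant under $P_u=e^{u\mathcal L}$. We work on a compact interval of regular values above $h_{cr}$, in Mercury's component.

On each level $\mathcal L$ is elliptic. Thus $P_1$ has a positive kernel that is smooth in both points and in $h$. Doeblin's argument shows that the powers of $P_1-\mu_h$ decay exponentially. By Leibniz's rule, so do their $h$-derivatives. For $u\le1$, the smooth stochastic flow bounds $P_u$ on $C^r$. Hence

$$\|P_uG-\mu_h(G)\|_{C^r}\le Ce^{-cu}\|G\|_{C^r}.\tag{D1}$$

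We now use the natural filtration, with $\hat h_n=h(n)$. Products of observables along $\phi^t$ are replaced by nested expressions $P_{u_1}(G_1P_{u_2}(G_2\cdots))$, which are bounded in $C^r$ by (D1). The bounds (A3) and (A4) then hold for every finite measure $\nu$, with its total variation norm and with $B$ constant. Switching off the forcing is Duhamel's formula. Since $d=1$, the symmetry of $D^{kl}$ is trivial. The remaining arguments of Appendices A–C use the fast motion only through these facts and the invariance of $\mu_h$, so they apply unchanged.

It remains to check that $D>0$. Put $F=(-\mathcal L-i\omega)^{-1}X_0z_e$. The Green–Kubo formula gives

$$D(h)=\tfrac12E_T^2\,\varkappa\sum_{k<l}\mu_h\big(|Z_{kl}F|^2\big).$$

If this vanished, $F$ would be constant on the level, and hence zero because its mean is zero. Then $X_0z_e$ would vanish on the whole three-dimensional level. But $X_0z_e=0$ is equivalent to $z_e\,\partial_IH_{int}+E_2/2=0$, which defines a two-dimensional set. Hence $D>0$, and (6)–(10) and (12) hold for the stirred model.
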